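\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\i}{\mathtt{i}}
\newcommand{\hd}{\dim_\textup{H}}
\newcommand{\bd}{\dim_\textup{B}}
\newcommand{\ubd}{\overline{\dim}_\textup{B}}
\newcommand{\lbd}{\underline{\dim}_\textup{B}}

\title{Box dimensions of sub-self-similar sets with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1995 Falconer proved that the Hausdorff, lower box and upper box dimensions of a sub-self-similar set agree under the open set condition, and asked what happens without it. It is known that the Hausdorff dimension can then be the smallest of the three. We show that the box dimension need not exist. In $\R^d$ with $d\geq 3$ the three dimensions can take any values in $[0,d]$ in the natural order, and in the plane any such values in $[1,2]$. In the other direction, we prove that the three dimensions always agree on the line if the contraction ratios are commensurable or algebraic, whatever the translations and the underlying subshift. The same holds for planar sets of Hausdorff dimension less than $1$, under a similar assumption on the linear parts. For such systems this determines all possible triples of dimensions in every ambient dimension.
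\end{abstract}

\maketitle

\section{Introduction}

This paper is about the non-empty compact sets $E\subset\R^d$ which satisfy
\[
E\subseteq\bigcup_{i\in\I}f_i(E)
\]
for a finite system $\Phi=\{f_i\}_{i\in\I}$ of contracting similarities. Falconer \cite{falconer} named these sets \emph{sub-self-similar}. They include self-similar sets and their boundaries, graph-directed self-similar sets, and linear images of closed $\times b$-invariant subsets of a cube. The Hausdorff and box dimensions of a self-similar set agree however the pieces overlap \cite{implicit}. We ask how much of this remains true when equality of sets is weakened to inclusion.

Write $f_i(x)=A_ix+t_i$ and let $r_i\in(0,1)$ be the ratio of $f_i$. For a word $w=i_1\ldots i_n$ put $f_w=f_{i_1}\circ\cdots\circ f_{i_n}$, and let $A_w$ and $r_w$ be its linear part and ratio. The first $n$ letters of $\i\in\I^\N$ are denoted by $\i|_n$, and $\Pi(\i)=\lim_n f_{\i|_n}(0)$. A \emph{subshift} is a non-empty compact set $\Sigma\subseteq\I^\N$ which the left shift $\sigma$ maps into itself. The sub-self-similar sets for $\Phi$ are exactly the images $\Pi(\Sigma)$ of subshifts: given $E$, take $\Sigma=\{\i:\Pi(\sigma^n\i)\in E\text{ for all }n\geq0\}$. We write $\hd$, $\lbd$ and $\ubd$ for the Hausdorff, lower box and upper box dimensions, and $\bd$ when the last two agree. The basic result of the theory extends a theorem of Furstenberg \cite{furstenberg}.

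\begin{thm}[Falconer \cite{falconer}]\label{osc}
If $\Phi$ satisfies the open set condition, then $\hd E=\lbd E=\ubd E$ for every set $E$ which is sub-self-similar for $\Phi$.
\end{thm}

Falconer asked whether the open set condition can be removed, and expected that it cannot. Zhang \cite{zhang} recently confirmed this by finding a countable sub-self-similar set in $\R^9$ with positive lower box dimension. Earlier, Baker, Fraser and M\'ath\'e \cite{bfm} had constructed inhomogeneous self-similar sets in $\R^d$, $d\geq2$, with $\hd<\ubd$. Their condensation sets are segments or points, so these sets are also sub-self-similar for a larger system. As far as we know, two parts of Falconer's problem have remained open: whether the box dimension of a sub-self-similar set always exists, and whether Theorem \ref{osc} holds on the line without a separation condition. Our first result settles the former.

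\begin{thm}\label{examples}
Let $d\geq2$. Put $d_0=1$ if $d=2$ and $d_0=0$ if $d\geq3$. There is a system of four similarities of $\R^d$, with rational coefficients and a common ratio, with the following property. Whenever $d_0\leq D_1\leq D_2\leq D_3\leq d$, there is a subshift $\Sigma$ such that
\[
\hd\Pi(\Sigma)=D_1,\qquad \lbd\Pi(\Sigma)=D_2,\qquad \ubd\Pi(\Sigma)=D_3 .
\]
Moreover, $\Pi$ maps every invariant measure on $\Sigma$ to a measure on a $d_0$-dimensional subspace.
\end{thm}

For instance, there is a sub-self-similar set in $\R^3$ with lower box dimension $0$ and upper box dimension $3$. The last assertion shows that the variational principle for Hausdorff dimension fails as well.

The construction adapts an idea of Fraser and Jurga \cite{fj}, who studied sets invariant under non-conformal toral endomorphisms. They showed that a cover at a single scale can collect entropy from successive stretches of a word which follow different subsystems, and that long compulsory runs of one letter can obstruct this. Jurga \cite{jurga} went on to make the covering numbers of such sets oscillate. Their examples rely on having two different contraction rates. For similarities we replace the second rate by an effect of overlaps which appears in \cite{bfm}: one subsystem produces more entropy than its attractor can display, and a later letter from another subsystem makes the surplus visible. Banaji \cite{banaji} recently combined this effect with a Liouville parameter to obtain a self-affine set with no box dimension.

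The surplus has to be stored somewhere. In Theorem \ref{examples} it is stored in non-commuting rotations when $d\geq3$, and along a line segment when $d=2$. We next show that, for a large class of systems, no entropy can be stored without one of these two resources. We call $\Phi$ \emph{arithmetic} if either
\begin{itemize}
\item[(A1)] $A_i=\pm\Lambda^{a_i}$ for all $i$, where $\Lambda$ is a fixed matrix and the $a_i$ are positive integers, or
\item[(A2)] all entries of all the $A_i$ are algebraic numbers.
\end{itemize}
The translations are unrestricted and exact overlaps are allowed. Condition (A1) includes every system with a common linear part, and on the line it says that the numbers $\log r_i$ are pairwise commensurable. Put
\[
\ell_n(\i)=-\log r_{\i|_n},\qquad \tau_T(\i)=\min\{n\geq0:\ell_n(\i)\geq T\},
\]
and
\[
s(\Sigma)=\limsup_{T\to\infty}\frac1T\log\#\big\{f_{\i|_{\tau_T(\i)}}:\i\in\Sigma\big\}.
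\]
Note that we count distinct maps here, not distinct words.

\begin{thm}\label{sets}
Let $d\leq2$ and let $\Phi$ be arithmetic. Then every subshift $\Sigma$ satisfies
\[
\min\{1,s(\Sigma)\}\leq\hd\Pi(\Sigma)\leq\ubd\Pi(\Sigma)\leq s(\Sigma).
\]
If $d=1$, then $\hd\Pi(\Sigma)=\bd\Pi(\Sigma)=\min\{1,s(\Sigma)\}$, and this is the dimension of $\Pi\mu$ for some ergodic measure $\mu$ on $\Sigma$.
\end{thm}

It matters that the maps are similarities and not merely conformal: $\{0\}\cup\{1/n:n\geq1\}$ is covered by its images under $x/2$, $x/(x+2)$ and $(x+1)/2$. Together, Theorems \ref{examples} and \ref{sets} give a complete answer to Falconer's problem for arithmetic systems.

\begin{cor}\label{classify}
Let $0\leq D_1\leq D_2\leq D_3\leq d$. There is a set $E\subset\R^d$, sub-self-similar for an arithmetic system, with $(\hd E,\lbd E,\ubd E)=(D_1,D_2,D_3)$ if and only if $d\geq3$ or $D_1\geq\min\{1,D_3\}$.
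\end{cor}

We deduce Theorem \ref{sets} from a statement about measures. For an invariant probability measure $\mu$ on $\I^\N$, let
\[
\chi(\mu)=\int\ell_1\,d\mu\qquad\text{and}\qquad h_\Phi(\mu)=\lim_{n\to\infty}\frac1nH_\mu(f_{\i|_n})=\inf_n\frac1nH_\mu(f_{\i|_n}),
\]
where $H_\mu(f_{\i|_n})$ is the Shannon entropy of the random map $f_{\i|_n}$. This sequence is subadditive.

\begin{thm}\label{measures}
Let $d\leq2$, let $\Phi$ be arithmetic and let $\mu$ be ergodic. Then
\[
\min\Big\{1,\frac{h_\Phi(\mu)}{\chi(\mu)}\Big\}\leq\dim\Pi\mu\leq\frac{h_\Phi(\mu)}{\chi(\mu)}.
\]
\end{thm}

For Bernoulli measures on the line this is a form of the exact overlaps conjecture. After work of Hochman \cite{hochman1}, Varj\'u \cite{varju1} and Rapaport \cite{rapaport}, that case was recently proved for arbitrary ratios in a preprint of OpenAI \cite{openai}. A subshift need not support any Bernoulli measure, so we need all ergodic measures. For these, Jordan and Rapaport \cite{jr} proved the formula on the line under exponential separation.

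Our proof follows Hochman's outline, in which entropy hidden at fine scales forces approximate translation invariance. Decompositions into pairs of points go back to Varj\'u \cite{varju2}, and the comparison of entropy with a sum of variances over scales to Kittle and Kogler \cite{kk}. We do not use \cite{openai}. We know only its statement, and do not claim that the ingredients of Section \ref{arith} are absent from its proof.

One case of Falconer's problem is left open. We do not know whether $\hd E\geq\min\{1,\ubd E\}$ holds for all non-arithmetic systems with $d\leq2$. The arithmetic hypothesis is used only in Lemma \ref{sumsets}.

\section{Preliminaries}

The notation $x\lesssim y$, or $x=O(y)$, means that $|x|$ is at most a constant multiple of $y$. Constants may depend on $d$ and $\Phi$, and any further dependence is shown by a subscript. Balls $B(x,r)$ are closed, logarithms are natural, and $N_\delta(E)$ is the least number of balls of radius $\delta$ which cover $E$. We use two results from the literature on dimension.

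\begin{thm}[Hochman \cite{hochman2}]\label{hochman}
Consider a finite system of contracting similarities of $\R^d$ whose attractor is not a single point. Suppose that the linear parts preserve no subspace other than $\{0\}$ and $\R^d$. Suppose also that there is $c>0$ such that, for every $n$, the maps given by distinct words of length $n$ differ by at least $c^n$ in some coefficient. Then the Hausdorff dimension of the attractor is the minimum of $d$ and the similarity dimension.
\end{thm}

\begin{thm}[Feng and Hu \cite{fh}]\label{exact}
If $\mu$ is ergodic, then $\nu=\Pi\mu$ is exact dimensional. That is, $\log\nu(B(x,r))/\log r$ converges $\nu$-almost everywhere, as $r\to0$, to a constant $\dim\nu$.
\end{thm}

We write $H$ for entropy and $I$ for mutual information. A \emph{cube of level $T\geq0$} is a dyadic cube whose side length lies in $[e^{-T},2e^{-T})$. Let $Y$ be a bounded random vector with law $\nu$, and let $[Y]_T$ be the cube of level $T$ which contains it. If $\nu$ is exact dimensional, it is standard that $-T^{-1}\log\nu([Y]_T)\to\dim\nu$ almost surely and $H([Y]_T)/T\to\dim\nu$.

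If a random variable $U$ confines $Y$ to a ball of radius $\lesssim e^{-t(U)}$, then counting cubes gives
\begin{equation}\label{count}
H([Y]_T\mid U)\leq d\,\E(T-t(U))^++O(1).
\end{equation}
By Fubini's theorem, and since a ball of radius $Rr$ is covered by $\lesssim R^d$ sets of diameter $r$,
\begin{equation}\label{doubling}
\E\,\frac{\nu(B(Y,Rr))}{\nu(B(Y,r))}\lesssim R^d\qquad(R\geq1,\ r>0).
\end{equation}
Similarly, the ratio $\nu(B(Y,e^{-T}))/\nu([Y]_T)$ and its reciprocal have bounded expectations. Hence Jensen's inequality gives
\begin{equation}\label{balls}
-\E\log\nu(B(Y,e^{-T}))=H([Y]_T)+O(1).
\end{equation}

When we sum over infinitely many scales we cannot afford these bounded errors, and we use Gaussian noise instead of cubes. Let $\xi$ be a standard Gaussian vector in $\R^d$, with density $\phi$, independent of all other variables. Put $Y^T=Y+e^{-T}\xi$. The identity of Guo, Shamai and Verd\'u \cite{gsv}, a form of de Bruijn's identity, states that
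\[
\frac{d}{dT}I(Y;Y^T)=\E\big|\xi-\E[\xi\mid Y^T]\big|^2 .
\]
Let $U$ take finitely many values. Since $I(U;Y^T)=I(Y;Y^T)-I(Y;Y^T\mid U)$, Pythagoras' theorem shows that the derivative of $I(U;Y^T)$ is the integrand below. Also $I(U;Y^T)\leq I(U;Y)$, and therefore
\begin{equation}\label{mmse}
\int_0^\infty\E\big|\E[\xi\mid Y^T,U]-\E[\xi\mid Y^T]\big|^2\,dT\leq I(U;Y)-I(U;Y^0).
\end{equation}

We end this section with two facts which hold for every system in every dimension. They reduce Theorem \ref{sets} to Theorem \ref{measures}.

\begin{prop}\label{bounds}
For every subshift $\Sigma$ we have $\ubd\Pi(\Sigma)\leq s(\Sigma)$, and there is an ergodic measure $\mu$ on $\Sigma$ with $h_\Phi(\mu)\geq s(\Sigma)\chi(\mu)$.
\end{prop}

\begin{proof}
The images of the attractor under the maps counted in the definition of $s=s(\Sigma)$ cover $\Pi(\Sigma)$ and have diameter $\lesssim e^{-T}$. This proves the first claim.

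The function $\tau_T$ takes $O(T)$ values, all comparable to $T$ when $T\geq1$. We can therefore find $T_j\to\infty$, integers $n_j$ and finite sets $P_j\subset\Sigma$ such that $\tau_{T_j}=n_j$ on $P_j$, the maps $f_{\i|_{n_j}}$ with $\i\in P_j$ are distinct, and $\log\#P_j=(s+o(1))T_j$. Let $\eta_j$ be uniform on $P_j$ and put $\mu_j=n_j^{-1}\sum_{0\leq k<n_j}\sigma^k\eta_j$. Along a subsequence $\mu_j$ converges to an invariant measure $\mu$ on $\Sigma$, and $\chi(\mu)=\lim T_j/n_j$.

Fix $b\geq1$. For each residue modulo $b$, the map $f_{\i|_{n_j}}$ is determined by the maps of the subwords of length $b$ which start in that residue class, together with at most $2b$ further letters. Averaging over the residues and using concavity of entropy, we get
\[
\log\#P_j\leq\frac{n_j}{b}H_{\mu_j}(f_{\i|_b})+O(b).
\]
Dividing by $n_j$, and letting $j\to\infty$ and then $b\to\infty$, gives $h_\Phi(\mu)\geq s\chi(\mu)$.

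The function $h_\Phi$ is upper semicontinuous, being an infimum of continuous functions. It is affine, since the entropy of a mixture of two laws is within $\log2$ of the average of their entropies. Hence $h_\Phi-s\chi$ attains its maximum over the invariant measures on $\Sigma$ at an extreme point, which is an ergodic measure.
\end{proof}

\section{Sub-self-similar sets in two or more dimensions}

In this section we prove Theorem \ref{examples}. Fix $d\geq2$ and a rational number $\rho\in(0,1)$ with $\rho^{-d}<2$. The alphabet is $\I=\{0,1,2,*\}$. If $d=2$ we identify $\R^2$ with $\mathbb C$ and put
\[
f_0(z)=\rho z,\qquad f_1(z)=\rho z+1,\qquad f_2(z)=\rho z-1,\qquad f_*(z)=\sqrt{-1}\,\rho z .
\]
Now let $d\geq3$. Every dense subgroup of a connected semisimple real Lie group contains two elements which freely generate a dense subgroup \cite{bg}. Rational matrices are dense in $SO(d)$, by the Cayley transform. So we may fix rational $R_1,R_2\in SO(d)$ which freely generate a dense subgroup. With $e_1=(1,0,\ldots,0)$, put
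\[
f_0(x)=\rho x,\qquad f_1(x)=\rho R_1x,\qquad f_2(x)=\rho R_2x,\qquad f_*(x)=\rho x+e_1 .
\]
In both cases the attractor $F_0$ of $\{f_0,f_1,f_2\}$ lies in a subspace of dimension $d_0$. The letters $1$ and $2$ store entropy, $*$ releases it, and $0$ is used for waiting. Fix a ball $\mathbb B$ which all four maps send into itself.

\subsection{Generators}

Let $v\in(0,d]$ and define $\kappa\in(0,1)$ by $2^\kappa=\rho^{-v}$. Consider the sequence of zeros and ones given by $\omega_j=\lfloor\kappa j\rfloor-\lfloor\kappa(j-1)\rfloor$. It codes a circle rotation and has at most $k+1$ subwords of length $k$, each containing at most $\kappa k+1$ ones. Call a word over $\{0,1,2\}$ \emph{sparse} if it becomes a subword of $\omega$ when each $2$ is replaced by $1$. Then
\begin{equation}\label{sparse}
\#\{\text{sparse words of length }k\}\leq2(k+1)\rho^{-vk}.
\end{equation}
For integers $m\geq1$ and $W\geq0$, let $\B(m,W)$ be the set of words
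\[
w\,0^W{*}\,0^W,
\]
where $w$ is one of the $2^{\lfloor\kappa m\rfloor}$ words which become $\omega_1\ldots\omega_m$ under this replacement.

\begin{lma}\label{generators}
Let $W\geq0$ and $0<v'<v$. For every sufficiently large $m$ there is a set $\C$ of words of a common length $L$, each a concatenation of elements of $\B(m,W)$, such that $\#\C\geq\rho^{-v'L}$ and the balls $f_c(\mathbb B)$, $c\in\C$, are pairwise disjoint.
\end{lma}

\begin{proof}
Put $p=\lfloor\kappa m\rfloor$. We check the hypotheses of Theorem \ref{hochman} for $\Psi=\{f_b:b\in\B(m,W)\}$.

Suppose $d=2$. The common linear part is a multiple of a quarter turn, so it preserves no line. The translation parts of two distinct $n$-fold compositions differ by $2Q(\rho)$, where $Q$ is a non-zero polynomial of degree less than $n(m+2W+1)$ with coefficients in $\{0,\pm1,\pm\sqrt{-1}\}$. The real or imaginary part of $Q$ is a non-zero polynomial with coefficients in $\{0,\pm1\}$, which has no rational root in $(0,1)$. Clearing denominators gives exponential separation. In particular the maps have different fixed points.

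Suppose $d\geq3$. The maps of $\Psi$ are
\[
x\mapsto R_u\big(\rho^{m+2W+1}x+\rho^{m+W}e_1\big),\qquad u\in\{1,2\}^p,
\]
where $R_u$ is the corresponding product of rotations. By freeness, distinct $n$-fold compositions have distinct rotation parts. Their denominators grow at most exponentially, which gives exponential separation. The group generated by the $R_u$ contains $R_1^p$ and $R_1^kR_2R_1^{-k-1}$ for $0\leq k<p$. These elements generate the subgroup of $\langle R_1,R_2\rangle$ on which the exponent sum is divisible by $p$. This subgroup has finite index, so it is dense in the connected group $SO(d)$ and preserves no proper non-zero subspace.

A common fixed point of $\Psi$ would give a non-zero vector in
\[
U_p=\{y\in\R^d:R_uy\text{ is the same for all }u\in\{1,2\}^p\}.
\]
Now $U_{p+1}\subseteq U_p$ and $R_jU_{p+1}\subseteq U_p$ for $j=1,2$. So for large $p$ the subspace $U_p$ is independent of $p$ and invariant under $R_1$ and $R_2$. It is not $\R^d$, and hence it is $\{0\}$. Thus the attractor is not a point when $m$ is large.

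The similarity dimension of $\Psi$ is $p\log2/((m+2W+1)\log(1/\rho))$, which tends to $v$ as $m\to\infty$. By Theorem \ref{hochman}, for large $m$ the attractor has Hausdorff dimension, and hence lower box dimension, greater than $v'$. Let $\C$ be a maximal set of $n$-fold concatenations for which the balls $f_c(\mathbb B)$ are disjoint. The concentric balls with three times the radius cover the attractor, so $\#\C\geq\rho^{-v'L}$ once $n$ is large.
\end{proof}

\subsection{Proofs}

Each of the three dimensions is controlled by its own subshift.

\begin{prop}\label{three}
For each $v\in(0,d]$ there are subshifts $\Sigma^1(v),\Sigma^2(v),\Sigma^3(v)$ whose images $E_1,E_2,E_3$ satisfy
\begin{itemize}
\item[(a)] $\hd E_1=\bd E_1=v$,
\item[(b)] $\hd E_2\leq d_0$ and $\bd E_2=v$,
\item[(c)] $\lbd E_3\leq d_0$ and $\ubd E_3=v$.
\end{itemize}
Every invariant measure on one of these subshifts is supported on $\{0,1,2\}^\N$.
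\end{prop}

\begin{proof}
Fix positive numbers $v_j<v$ with $v_j\to v$. Once $W_j$ has been chosen, let $\C_j$ and $L_j$ be given by Lemma \ref{generators} with $W=W_j$, $v'=v_j$ and some $m=m_j\geq j$. We write $\C_j^K$ for the set of concatenations of $K$ words from $\C_j$. Each subshift will be the closure of the union of the forward orbits of a set of \emph{defining sequences}.

For $\Sigma^1$ and $\Sigma^2$ take $W_j=0$ and $K_j=(j+1)L_{j+1}$. The defining sequences are, respectively, the elements of
\[
\C_1^{K_1}\C_2^{K_2}\C_3^{K_3}\cdots\qquad\text{and}\qquad\bigcup_{j\geq1}\C_j^{K_j}0^\infty .
\]
For $\Sigma^3$ they are the elements of $\bigcup_j\C_j0^\infty$. Here we choose $W_j$ inductively so that it exceeds $W_{j-1}$, and also exceeds the (finite) number of sequences in the forward orbits of $\bigcup_{i<j}\C_i0^\infty$.

We first bound the upper box dimension in all three cases. Fix $k\geq1$. There is $n_k$ such that, after its first $n_k$ letters, no defining sequence has a letter coming from $\C_j$ with $j\leq k$. Since $m_j>k$ for $j>k$, every later subword of length $k$ consists of a sparse word, then a string of zeros and at most one $*$, and then a sparse word. Any of these parts may be empty. By \eqref{sparse} there are $\lesssim k^5\rho^{-vk}$ such words.

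This description of the subwords after position $n_k$ passes to shifts and to limits. So the topological entropy of each subshift is at most $v\log(1/\rho)+O(k^{-1}\log(2k))$. Letting $k\to\infty$ gives $\ubd E_i\leq v$. The same description shows that an invariant measure gives mass at most $1/k$ to the sequences beginning with $*$, which proves the final assertion.

(a) Choose the words of a defining sequence independently and uniformly, and let $\lambda$ be the resulting measure on $E_1$. Given a large $n$, let $n'\leq n$ be the last position at which one of these words ends. If the next word is from $\C_j$, then $n'\geq K_{j-1}=jL_j$, so $n-n'\leq n/j=o(n)$. The possible prefixes of length $n'$ map $\mathbb B$ to disjoint balls of a common radius $\gtrsim\rho^n$, each of $\lambda$-measure at most $\rho^{(v-o(1))n}$. A ball of radius $\rho^n$ meets $O(1)$ of them. The mass distribution principle gives $\hd E_1\geq v$.

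(b) Given a large $n$, let $j$ be the largest index with $jL_j\leq n$, and put $q=\lfloor n/L_j\rfloor$. Then $q\leq n<K_j$. The balls $f_c(\mathbb B)$ with $c\in\C_j^q$ are disjoint, have radius $\gtrsim\rho^n$ and meet $E_2$. Hence
\[
N_{\rho^n}(E_2)\gtrsim\rho^{-v_jqL_j}\geq\rho^{-v_j(1-1/j)n}.
\]
Since $j\to\infty$ as $n\to\infty$, we get $\lbd E_2\geq v$.

An element of $\Sigma^2$ either lies in the finite forward orbit of some $\C_j^{K_j}0^\infty$, or is a limit of elements of these orbits with $j\to\infty$. In the second case it contains at most one $*$. So $*$ always occurs finitely often, and $E_2$ is covered by countably many similar copies of $F_0$. Therefore $\hd E_2\leq d_0$.

(c) At the scale $\delta=\rho^{L_j}$ we have $N_\delta(E_3)\gtrsim\#\C_j\geq\delta^{-v_j}$, so $\ubd E_3\geq v$. Now let $\delta=\rho^{W_j}$. Apart from at most $W_j$ exceptions, every element of $\Sigma^3$ shares its prefix of length $W_j$ with a shift of a sequence in $\C_i0^\infty$ for some $i\geq j$. If this prefix contains no $*$, the corresponding point is within $O(\delta)$ of $F_0$. Otherwise the prefix consists of one $*$ and $W_j-1$ zeros, and there are only $W_j$ such words. Thus $N_\delta(E_3)\lesssim\delta^{-d_0}+W_j$, and $\lbd E_3\leq d_0$.
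\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Put $\Sigma^i(0)=\{0^\infty\}$ and take $\Sigma=\Sigma^1(D_1)\cup\Sigma^2(D_2)\cup\Sigma^3(D_3)$. Hausdorff and upper box dimension are stable under finite unions, so for $\Pi(\Sigma)$ they equal $D_1$ and $D_3$. The first two pieces together have box dimension $D_2$, and the third has lower box dimension at most $d_0\leq D_2$. So $\lbd\Pi(\Sigma)=D_2$. An ergodic measure on $\Sigma$ is carried by one of the three subshifts, so it is mapped to a measure on $F_0$. The same follows for all invariant measures by ergodic decomposition.
\end{proof}

\section{Arithmetic systems on the line and in the plane}\label{arith}

Throughout this section $d\leq2$, the system $\Phi$ is arithmetic and $\mu$ is ergodic. After conjugating by a dilation we may assume that the attractor $F$ lies in $B(0,1/4)$. Write $\nu=\Pi\mu$, $\alpha=\dim\nu$ and $\chi=\chi(\mu)$. Let $\i$ have law $\mu$ and, for a large integer $n$, put
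\[
Z=\Pi(\i),\quad Y=\Pi(\sigma^n\i),\quad g=f_{\i|_n},\quad A=A_{\i|_n},\quad V=A^{-1}g(0),\quad X=V+Y.
\]
Both $Z$ and $Y$ have law $\nu$, and $Z=g(Y)=AX$. Since $d\leq2$, the matrix $A$ takes only polynomially many values, so $H(A)=O(\log n)$. The map $g$ and the pair $(A,V)$ determine each other, and hence
\begin{equation}\label{HV}
H(V)=h_\Phi(\mu)n+o(n).
\end{equation}

The plan is as follows. If $\alpha\chi<h_\Phi(\mu)$, then a typical value of $X$ has exponentially many representations as $V+Y$. We find a number of scales, linear in $n$, at each of which two representations often differ by about that scale. At most of these scales $\nu$ must look the same around both values of $Y$. This makes $\nu$ locally almost invariant under a translation, which is impossible if $\alpha<1$.

\subsection{Pairs and sumsets}

Let $U$ be a random vector in $\R^d$ with finitely many values, and let $S_k$ be the sum of $k$ independent copies of $U$. A \emph{pairing} of $U$ is a sequence of couplings $(U,U_j')$, $j=0,1,2,\ldots$, such that $(U,U_j')$ and $(U_j',U)$ have the same law. For $a\in(0,1)$ we put
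\[
p_j=p_j(a)=\P\big(ae^{-j}<|U-U_j'|\leq e^{-j}\big).
\]

\begin{lma}\label{upperpairs}
For every pairing and every $k\geq1$ we have $\sum_j\min\{1,kp_j\}\lesssim_aH(S_k)$.
\end{lma}

\begin{proof}
Fix $j$ and take $k$ independent copies of $(U,U_j')$. Let $S$ be the sum of their first entries. Interchange the entries of the first pair whose distance lies in $(ae^{-j},e^{-j}]$, if there is one, and let $S'$ be the new sum of first entries. The interchange preserves the joint law, so $S$ and $S'$ both have the law of $S_k$. Moreover, $|S-S'|\in(ae^{-j},e^{-j}]$ with probability
\[
1-(1-p_j)^k\geq\tfrac12\min\{1,kp_j\}.
\]
Let $T\in[j,j+1]$ and put $x=e^T(S'-S)$ and $b(z)=\E[\xi\mid S^T=z]$. Computing the same expectation with $S$ and with $S'$, we obtain
\begin{align*}
2\,\E|\xi-b(S^T)|^2&=\E\int\Big(|y-b(S+e^{-T}y)|^2\phi(y)+|y-x-b(S+e^{-T}y)|^2\phi(y-x)\Big)dy\\
&\geq\frac12\,\E\Big[|x|^2\int\min\{\phi(y),\phi(y-x)\}\,dy\Big]\gtrsim_a\min\{1,kp_j\}.
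\end{align*}
By \eqref{mmse}, with both variables equal to $S$, the integral of $\E|\xi-b(S^T)|^2$ over $T\geq0$ is at most $H(S_k)$. The lemma follows.
\end{proof}

In the other direction, if the $p_j$ are small then the summands of $S_k$ can almost be recovered from their sum.

\begin{lma}\label{lowerpairs}
Suppose that the support of $U$ has diameter at most $1$. Let $k\geq2$ and $a=1/(16k)$. Then there is a pairing of $U$ such that
\[
H(U)\leq\frac{H(S_k)}k+O\Big(k\sum_jp_j\Big).
\]
\end{lma}

\begin{proof}
We construct nested partitions $\mathcal Q_j$ of the support into cells of diameter at most $e^{-j}$, starting with the trivial partition. Let $Q\in\mathcal Q_j$ and $r=e^{-j}$. Choose $m_Q\in Q$ so as to minimise
\[
q(Q)=\P\big(|U-m_Q|>ar\mid U\in Q\big).
\]
One cell of $\mathcal Q_{j+1}$ is $Q\cap B(m_Q,r/8)$, which we call the \emph{main child} of $Q$. We divide the rest of $Q$ into $O(1)$ cells of diameter at most $r/e$. Let $U$ and $U_j'$ lie in the same cell of $\mathcal Q_j$, and be conditionally independent and identically distributed given that cell. This is a pairing, and the choice of $m_Q$ gives
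\begin{equation}\label{qp}
\sum_{Q\in\mathcal Q_j}\P(U\in Q)\,q(Q)\leq p_j .
\end{equation}

Let $U^{(1)},\ldots,U^{(k)}$ be the summands of $S_k$, and let $\mathbf Q_j$ be the list of their cells in $\mathcal Q_j$. Condition on $\mathbf Q_j=(Q_1,\ldots,Q_k)$, which leaves the summands independent, and put $q=\sum_iq(Q_i)$. Say that $i$ \emph{deviates} if $|U^{(i)}-m_{Q_i}|>ar$. Define the events
\[
G_1=\Big\{\Big|S_k-\sum_im_{Q_i}\Big|>\frac r{16}\Big\},\qquad G_2=\{\text{some }U^{(i)}\text{ is outside its main child}\}\setminus G_1 .
\]
Either event forces some index to deviate, so $\P(G_1\cup G_2)\leq q$. If $G_1$ fails and only $i$ deviates, then
\[
|U^{(i)}-m_{Q_i}|\leq r/16+(k-1)ar<r/8 .
\]
So $G_2$ forces two indices to deviate, and $\P(G_2)\leq q^2$. The indicator of $G_2$ therefore has entropy at most $2\sqrt{\P(G_2)}\leq2q$.

The event $G_1$ is determined by $S_k$. Outside $G_1\cup G_2$ the list $\mathbf Q_{j+1}$ consists of the main children, and it always has at most $e^{O(k)}$ possible values. So its conditional entropy given $S_k$ is $O(kq)$. Averaging over $\mathbf Q_j$ and using \eqref{qp}, we get
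\[
H(\mathbf Q_{j+1}\mid\mathbf Q_j,S_k)\lesssim k^2p_j .
\]
The cells are singletons for large $j$, so the chain rule gives $kH(U)-H(S_k)\lesssim k^2\sum_jp_j$.
\end{proof}

Both lemmas are effective when $H(S_k)$ grows sublinearly in $k$. Let $\V_n=\{A_w^{-1}f_w(0):w\in\I^n\}$, which contains the values of $V$, and let $k\V_n$ be its $k$-fold sumset.

\begin{lma}\label{sumsets}
For all $n\geq1$ and $k\geq2$ we have $\log\#(k\V_n)\lesssim n\log k$.
\end{lma}

\begin{proof}
For $w=i_1\ldots i_n$ we have $A_w^{-1}f_w(0)=\sum_{j=1}^n(A_{i_j}\cdots A_{i_n})^{-1}t_{i_j}$. Under (A1), an element of $k\V_n$ is thus a combination of $O(n)$ fixed vectors $\Lambda^{-l}t_i$ with integer coefficients of modulus at most $k$. There are at most $(2k+1)^{O(n)}$ such combinations.

Under (A2), an element of $k\V_n$ has the form $\sum_{i\in\I}M_it_i$, where $M_i$ is a sum of at most $kn$ products, each of at most $n$ of the matrices $A_j^{-1}$. Choose a positive integer $q$ such that all the $qA_j^{-1}$ have algebraic integer entries. The entries of $q^nM_i$ are integers of a fixed number field, and all their conjugates have modulus at most $ke^{O(n)}$. These integers form a lattice under the Minkowski embedding, so there are at most $(ke^n)^{O(1)}$ possibilities.
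\end{proof}

\subsection{Local structure of the measure}

We first compare the information about $V$ which is carried by $Y$, by $X$, and by $X^0=X+\xi$. Put $\HH(T)=H([Z]_T)$, so that $\HH(T)=\alpha T+o(T)$.

\begin{lma}\label{info}
As $n\to\infty$,
\[
I(V;Y)=o(n)\qquad\text{and}\qquad\alpha\chi n-o(n)\leq I(V;X^0)\leq I(V;X)\leq\alpha\chi n+o(n).
\]
Moreover, $\sup_{T\geq0}\big(\HH(T+M)-\HH(T)\big)\leq\alpha M+o(M)$ as $M\to\infty$.
\end{lma}

\begin{proof}
Let $h(\mu)$ be the usual entropy of $\mu$. Then
\[
I(V;Y)\leq I(g;Y)\leq I(\i|_n;\sigma^n\i)=H(\i|_n)-nh(\mu)=o(n).
\]
The ergodic theorem gives $\E|\ell_n-n\chi|=o(n)$. Applying \eqref{count} in both directions, we get
\[
H([Z]_{T+n\chi}\mid g)=H([Y]_T\mid g)+o(n)=\HH(T)+o(n),
\]
uniformly in $T\geq0$. That is,
\begin{equation}\label{increment}
\HH(T+n\chi)-\HH(T)=I(g;[Z]_{T+n\chi})+o(n)
\end{equation}
uniformly in $T\geq0$. For fixed $n$, the information on the right increases to $I(g;Z)$ as $T\to\infty$. Averaging \eqref{increment} over $T=0,n\chi,2n\chi,\ldots$ therefore shows that $I(g;Z)=\alpha\chi n+o(n)$. Substituting this upper bound back into \eqref{increment}, with $n=\lceil M/\chi\rceil$, proves the last assertion. It also gives
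\[
I(V;X)\leq I(g;Z,A)\leq I(g;Z)+H(A)=\alpha\chi n+o(n).
\]

Finally, $X^0-V=Y+\xi$ has bounded first moment, so $H([V]_0\mid X^0)=O(1)$. The pair $(A,[V]_0)$ determines $Z$ up to an error $O(e^{-\ell_n})$. Hence, by \eqref{count},
\[
I(V;X^0)\geq H([V]_0)-O(1)\geq\HH(n\chi)-o(n)=\alpha\chi n-o(n).\qedhere
\]
\end{proof}

Exact dimensionality describes $\nu$ at most scales. We have no control over where the scales produced by Lemma \ref{lowerpairs} lie, so we need a statement which holds at every scale. For $z$ in the support of $\nu$, put
\[
J_{T,M}(z)=\log\frac{\nu(B(z,e^{-T}))}{\nu(B(z,e^{-T-M}))}\geq0 .
\]

\begin{lma}\label{uniform}
For every $\beta>\alpha$ we have $\sup_{T\geq0}\P(J_{T,M}(Z)>\beta M)\to0$ as $M\to\infty$.
\end{lma}

\begin{proof}
By \eqref{balls} and Lemma \ref{info}, $\E J_{T,M}(Z)\leq\alpha M+o(M)$ uniformly in $T$. It is enough to prove that
\begin{equation}\label{lowertail}
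\sup_{T\geq0}\P\big(J_{T,M}(Z)<\beta'M\big)\to0\qquad\text{for every }0<\beta'<\alpha.
\end{equation}
Indeed, the negative part of $J_{T,M}(Z)-\alpha M$ then has expectation $o(M)$, uniformly in $T$. So does the positive part, and Markov's inequality applies.

Let $M\geq1$ and $G=\{z:J_{T,M}(z)<\beta'M\}$, and let $w$ be a possible value of $\i|_{\tau_T(\i)}$. The set $f_w(F)$ has diameter at most $e^{-T}/2$. Consider disjoint balls of radius $e^{-T-M}$ centred in $G\cap f_w(F)$. Their union lies within distance $e^{-T}$ of each centre, so each ball carries a proportion at least $e^{-\beta'M}$ of the mass of the union. There are thus at most $e^{\beta'M}$ of them. Since $r_w\gtrsim e^{-T}$, the set $F\cap f_w^{-1}(G)$ is covered by at most $Ce^{\beta'M}$ cubes of level $M$, where $C$ is independent of $T$, $M$ and $w$.

Extend $\i$ to a two-sided stationary sequence and let $\i^-=(i_k)_{k\leq0}$ be its past. Among all unions of at most $Ce^{\beta'M}$ cubes of level $M$, choose one, $\Omega(\i^-)$, which maximises the conditional probability of containing $Z$ given $\i^-$. Call this probability $\gamma_M$. The event $\{\tau_T=k\}$ and the word $\i|_k$ depend only on the letters up to position $k$. By the previous paragraph and stationarity,
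\[
\P(Z\in G)\leq\sum_{k\geq0}\E\big[1_{\{\tau_T=k\}}\,\gamma_M\circ\sigma^k\big]=\E\big[\gamma_M\cdot\#\{k\geq0:\tau_T\circ\sigma^{-k}=k\}\big]\lesssim\E\gamma_M .
\]
For the last step, note that $\ell_k\circ\sigma^{-k}$ increases with $k$ in steps which are bounded below, and that it lies in $[T,T+O(1)]$ for each $k$ counted.

It remains to show that $\E\gamma_M\to0$. For a suitable $m$ comparable to $M$, the word $\i|_m$ determines $Z$ to within $e^{-M}$. Hence
\[
I([Z]_M;\i^-)\leq I(\i|_m;\i^-)+O(1)=H(\i|_m)-mh(\mu)+O(1)=o(M).
\]
Fix $\beta''\in(\beta',\alpha)$, and let $\Omega'$ be the union of the cubes of level $M$ whose mass is at most $e^{-\beta''M}$. Then $\nu(\Omega')\to1$ by Theorem \ref{exact}. If $[Z]_M$ and $\i^-$ were independent, the event $\{Z\in\Omega(\i^-)\cap\Omega'\}$ would have probability at most $Ce^{-(\beta''-\beta')M}$. The data processing inequality for relative entropy therefore bounds its true probability by
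\[
\frac{I([Z]_M;\i^-)+\log2}{(\beta''-\beta')M-\log C},
\]
which tends to $0$. So $\E\gamma_M=\P(Z\in\Omega(\i^-))\to0$, which proves \eqref{lowertail}.
\end{proof}

Next we quantify the fact that a measure with sublinear growth cannot be invariant under a translation. For a non-zero measure $\theta$ on $\R^d$ with
\[
\|\theta\|:=\int(1+|y|)^{-d-1}\,d\theta(y)<\infty,
\]
define
\[
m_\theta=-\nabla\log(\phi*\theta)\qquad\text{and}\qquad\Delta(\theta,x)=\int|m_\theta(y+x)-m_\theta(y)|^2\phi(y)\,dy .
\]
Let $\mathcal K(R,K)$ be the set of measures $\theta$ such that
\[
\theta(B(0,1))\geq1,\qquad\theta(\{|y|<R\})\leq R/10,\qquad\|\theta\|\leq K.
\]

\begin{lma}\label{rigid}
Let $R>2$, $K>0$ and $a\in(0,1)$. There is $\gamma>0$ such that $\Delta(\theta,x)\geq\gamma$ whenever $\theta\in\mathcal K(R,K)$ and $a\leq|x|\leq3$.
\end{lma}

\begin{proof}
Suppose that $\Delta(\theta_j,x_j)\to0$ for a sequence of such pairs. The set $\mathcal K(R,K)$ is compact in the vague topology, so we may assume that $\theta_j\to\theta\in\mathcal K(R,K)$ and $x_j\to x$. Since $\|\theta_j\|\leq K$, the functions $\phi*\theta_j$ and their gradients converge locally uniformly. Fatou's lemma gives $\Delta(\theta,x)=0$.

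It follows that $(\phi*\theta)(y+x)=c\,(\phi*\theta)(y)$ for all $y$ and some $c>0$. Convolution with $\phi$ is injective on tempered distributions, so $\theta(\cdot+x)=c\,\theta$. Replacing $x$ by $-x$ if necessary, we may assume that $c\geq1$. Choose a positive integer multiple $x'$ of $x$ with $2<|x'|\leq5$. The balls $B(jx',1)$, $j\geq0$, are disjoint and have mass at least $1$. At least $(R-1)/5>R/10$ of them lie in $\{|y|<R\}$, which is a contradiction.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{measures}]
Since $H(V)\geq I(V;X)$, equation \eqref{HV} and Lemma \ref{info} give $\alpha\chi\leq h_\Phi(\mu)$. This is the upper bound. For the lower bound, suppose for a contradiction that
\[
\alpha<1\qquad\text{and}\qquad c:=h_\Phi(\mu)-\alpha\chi>0 .
\]
The same two results give $H(V\mid X)=cn+o(n)$. All constants chosen below are independent of $n$.

\emph{Step 1: many scales carry pairs.} Given $X$, the vector $V$ lies in $\V_n\cap(X-F)$, which has diameter at most $1$. Apply Lemma \ref{lowerpairs} to each conditional law. Only finitely many choices are involved, so this can be done measurably. We obtain a pairing $(V,V_j')$ of $V$ such that $(V_j',X)$ has the same law as $(V,X)$. By Lemma \ref{sumsets},
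\[
H(V\mid X)\lesssim\frac{n\log k}k+k\sum_jp_j,\qquad\text{where }a=\frac1{16k}.
\]
Fix a sufficiently large $k$, and with it $a$. Then there is $c_1>0$ such that $\sum_jp_j\geq2c_1n$ for all large $n$.

Now apply Lemma \ref{upperpairs} to the unconditional law of $V$, with the same pairing and the same $a$, but with $k'$ summands. Using Lemma \ref{sumsets} again, we get
\[
\sum_{j:\,p_j<1/k'}p_j\lesssim_a\frac{n\log k'}{k'} .
\]
Fix $k'$ so large that this sum is at most $c_1n$, and put $\varepsilon=1/(2k')$. Since $p_j\leq1$, for all large $n$ we have
\begin{equation}\label{many}
\#\{j\geq0:p_j\geq2\varepsilon\}\geq c_1n .
\end{equation}

\emph{Step 2: magnifications of $\nu$ are rarely close to invariant.} Define the random measure
\[
\theta_T(\Omega)=\frac{\nu(Y+e^{-T}\Omega)}{\nu(B(Y,e^{-T}))},\qquad\Omega\subseteq\R^d .
\]
By \eqref{doubling} we have $\E\|\theta_T\|\lesssim1$. Also $\log\theta_T(B(0,e^M))=J_{T-M,M}(Y)$. Apply Markov's inequality, and Lemma \ref{uniform} with $\beta=(1+\alpha)/2<1$. This allows us to fix $K$ and an integer $M\geq1$ such that
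\begin{equation}\label{good}
\P\big(\theta_T\notin\mathcal K(e^M,K)\big)\leq\varepsilon\qquad\text{for all }T\geq M.
\end{equation}
These choices depend only on $\nu$ and $\varepsilon$. Let $\gamma$ be given by Lemma \ref{rigid} for $R=e^M$, $K$ and $a$.

\emph{Step 3: comparison of the two representations.} Put
\[
u_T(z)=\E[\xi\mid Y^T=z],\qquad v_T(z)=\E[\xi\mid X^T=z],\qquad\mathcal E(T)=\E|u_T(Y^T)-v_T(X^T)|^2 .
\]
Since $X^T=V+Y^T$, we have $\E[\xi\mid X^T,V]=\E[\xi\mid Y^T,V]$. Apply \eqref{mmse} to $(V,Y)$ and to $(V,X)$. By Lemma \ref{info},
\begin{equation}\label{small}
\int_0^\infty\mathcal E(T)\,dT\leq2I(V;Y)+2\big(I(V;X)-I(V;X^0)\big)=o(n).
\end{equation}

Let $j\geq M$ be one of the indices counted in \eqref{many}, and let $T\in[j,j+1]$. Put
\[
Y'=X-V_j'\qquad\text{and}\qquad x=e^T(Y'-Y)=e^T(V-V_j').
\]
The triples $(Y',X,\xi)$ and $(Y,X,\xi)$ have the same law. So $u_T(Y'+e^{-T}\xi)$ and $u_T(Y+e^{-T}\xi)$ are both at distance $\mathcal E(T)^{1/2}$ from $v_T(X^T)$ in $L^2$. Bayes' formula gives $u_T(Y+e^{-T}y)=m_{\theta_T}(y)$ for every $y\in\R^d$. Therefore
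\[
\E\,\Delta(\theta_T,x)=\E\big|u_T(Y'+e^{-T}\xi)-u_T(Y+e^{-T}\xi)\big|^2\leq4\,\mathcal E(T).
\]
Since $p_j\geq2\varepsilon$, it follows from \eqref{good} that with probability at least $\varepsilon$ we have both $a\leq|x|\leq3$ and $\theta_T\in\mathcal K(e^M,K)$. So $\mathcal E(T)\geq\varepsilon\gamma/4$. By \eqref{many},
\[
\int_0^\infty\mathcal E(T)\,dT\geq\frac{\varepsilon\gamma}4(c_1n-M),
\]
which contradicts \eqref{small} for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
The upper bound is part of Proposition \ref{bounds}. Let $\mu$ be the ergodic measure given by that proposition. By Theorem \ref{measures},
\[
\hd\Pi(\Sigma)\geq\dim\Pi\mu\geq\min\{1,s(\Sigma)\}.
\]
If $d=1$ we also have $\ubd\Pi(\Sigma)\leq1$, which gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classify}]
If $d\leq2$, Theorem \ref{sets} gives $D_1\geq\min\{1,s(\Sigma)\}\geq\min\{1,D_3\}$, so the condition is necessary. The system in Theorem \ref{examples} satisfies (A2). It realises all the required triples except possibly those with $D_1=D_2=D_3$. For these, use the $2^d$ maps $x\mapsto(x+i)/2$ with $i\in\{0,1\}^d$, and a subshift of topological entropy $D_1\log2$. One may take a fixed point if $D_1=0$, and the $\beta$-shift with $\beta=2^{D_1}$ otherwise. The image has box dimension $D_1$, and by Theorem \ref{osc} its Hausdorff dimension is the same.
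\end{proof}

\end{document}
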